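# Sedimentation prevents gelation: global well-posedness, the sharp exponent, and the diagonal limit for spatially inhomogeneous coagulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coagulation equation with sedimentation, $\partial_tf+v^\alpha\partial_xf=Q(f)$, for kernels of growth $\gamma<1+\alpha$. This class contains the differential sedimentation kernel of rain formation and the sum kernels $v^\gamma+w^\gamma$ with $\gamma>1$, which gel instantaneously without transport. Mass-conserving solutions were known only on finite time intervals. We prove that they exist globally and are unique, with no smallness assumption. The exponent is sharp: for $\gamma>1+\alpha$, no nonzero solution conserves mass on any time interval. We also prove the conjecture of Cristian and Velázquez that the fast sedimentation limit is the coagulation equation with diagonal kernel. Finally, for the rain kernel all the mass stays at finite sizes as $t\to\infty$, whereas for the sum kernel it all escapes to infinite size.

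## 1. Introduction

### 1.1 The problem and previous results

Let $f(t,x,v)\ge0$ be the density of particles of volume $v>0$ at position $x\in\mathbb R$. Particles fall with speed $u(v)=v^\alpha$, $\alpha>0$, and merge at rate $K$:
$$Df:=\partial_tf+u(v)\partial_xf=Q(f):=Q^+-af,\tag{1}$$
$$Q^+(v)=\int_0^{v/2}K(v-w,w)f(v-w)f(w)\,dw,\qquad a(v)=\int_0^\infty K(v,w)f(w)\,dw.$$
The kernel is always continuous, symmetric and nonnegative on $[0,\infty)^2$. Except in Theorem 2, we assume
$$K(v,w)\le\kappa(1+v+w)^\gamma,\qquad K(v-w,w)\le K(v,w)\quad\text{for }w\le v/2.\tag{K}$$
This includes the kernels of [4, 5]. The main examples are the sum kernel $v^\gamma+w^\gamma$ and the rain kernel [8]
$$K(v,w)=|v^\alpha-w^\alpha|(v^{1/3}+w^{1/3})^2.$$
The latter has homogeneity $\alpha+2/3$, and Stokes' law gives $\alpha=2/3$.

Without transport, such kernels cause instantaneous loss of mass (gelation) when their homogeneity exceeds one; see [3] and the references in [4]. With transport, the best results known to us are the following.

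- Galkin [6] constructed generalized solutions of a discrete model. Their mass conservation was not proved (see the account in [4]).
- Cristian, Niethammer and Velázquez [4] constructed mass-conserving solutions of (1) for a short time, for $0<\alpha<1$ and $\gamma<1+\alpha$.
- Cristian and Velázquez [5], as a step towards global existence, replaced $K$ by $\varepsilon K$. They reached times $e^{T/\varepsilon}$ for small $\varepsilon$ and small $T$. They showed that rescaled solutions concentrate on the curve $x/t=v^\alpha$ along a subsequence. They conjectured that the limit solves a coagulation equation with diagonal kernel.

### 1.2 New results

Write $\langle r\rangle=1+|r|$ and $\|g\|_q=\iint\langle v\rangle^q|g|\,dx\,dv$. A *characteristic* is a line $t\mapsto(t,z+tu(v),v)$. We set
$$F(t,z,v)=f(t,z+tu(v),v).$$

A *solution on $[0,T]$* is a bounded continuous $f\ge0$ such that:

- the initial datum $f_0$ has finite number $N=\iint f_0$ and finite mass $M=\iint vf_0$;
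- $\int_0^T\!\iint af<\infty$;
- on every characteristic, $a$ is integrable and (1) holds in integrated form.

Neither mass conservation nor pointwise decay is part of the definition.

**Theorem 1 (global well-posedness).** *Assume* (K) *with $\alpha>0$ and $1\le\gamma<1+\alpha$. Let $f_0\ge0$ be continuous, with $N,M<\infty$ and $A:=\sup\langle v\rangle^pf_0<\infty$ for some $p>2\gamma+1$. Then* (1) *has exactly one solution on every interval $[0,T]$. It conserves mass, and for all $t\ge0$*
$$f(t,x,v)\le A\min\{1,\,2(R/v)^p\}.\tag{2}$$
*Here $R\ge1$ is any number such that*
$$C_*\kappa M\le R^{1+\alpha-\gamma},\qquad C_*=\frac{3^\gamma2^{p+4}}{1-2^{-\alpha}}.\tag{3}$$
*Two solutions whose data obey the same bounds $A,M$ satisfy*
$$\|f(t)-g(t)\|_\gamma\le2e^{Ct}\|f_0-g_0\|_\gamma.$$
*All these statements also hold for $\gamma=1+\alpha$ if $C_*\kappa M\le1$.*

The restriction $\gamma\ge1$ excludes no kernel, since (K) becomes weaker as $\gamma$ increases. For $\gamma\ge1$ the hypotheses cover all the data of [4], so the solutions constructed there are unique and global.

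**Theorem 2 (the exponent is sharp).** *Suppose $\gamma>1+\alpha$ and*
$$K(v,w)\ge c\,|v^\alpha-w^\alpha|(v+w)^{\gamma-\alpha}$$
*for some $c>0$, as is the case for $K=v^\gamma+w^\gamma$. Then no solution with $f_0\not\equiv0$ conserves mass on any interval $[0,T]$, $T>0$.*

Next, let $f_\varepsilon$ be the solution with kernel $\varepsilon K$ and datum $f_0$. As in [5], put
$$H_\varepsilon(\tau,y,v)=e^{\tau/\varepsilon}f_\varepsilon(e^{\tau/\varepsilon}-1,\,e^{\tau/\varepsilon}y,\,v),\qquad G_\varepsilon(\tau,v)=\int H_\varepsilon\,dy.$$
Then $H_\varepsilon$ solves the fast sedimentation equation $\partial_\tau H+\varepsilon^{-1}\partial_y[(v^\alpha-y)H]=Q(H)$.

**Theorem 3 (the diagonal limit).** *In Theorem 1, let $0<\alpha<1$ and $\gamma<1+\alpha$. Assume that $\langle x\rangle^2f_0$ is bounded on $\{v\le L\}$ for every $L$. Then, as $\varepsilon\to0$, $G_\varepsilon\to G$ locally uniformly on $[0,\infty)\times(0,\infty)$, and in $L^1(\langle v\rangle dv)$ uniformly for bounded $\tau$. The limit solves*
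$$\partial_\tau G(v)=\tfrac14k(v/2)G(v/2)^2-k(v)G(v)^2,\qquad k(v)=\frac{K(v,v)}{u'(v)},\tag{4}$$
*with $G(0,v)=G_0(v):=\int f_0\,dx$. It is the only solution that is bounded on every set $[0,T]\times(0,L]$, and it conserves mass. For every $\tau>0$,*
$$H_\varepsilon(\tau)\to G(\tau,v)\,\delta(y-v^\alpha)\quad\text{weakly as measures.}$$

For the sum kernel, $k(v)=\frac2\alpha v^{\gamma+1-\alpha}$, and (4) is exactly the equation conjectured in [5]. The convergence holds for all $\tau$ and without extracting subsequences.

**Theorem 4 (large times).** *Let $f$ be as in Theorem 1, with $\theta:=1+\alpha-\gamma>0$.*

*(a) Suppose $K(v,w)\le C|v^\alpha-w^\alpha|\langle v+w\rangle^\beta$ with $0<\beta<1$, as for the rain kernel. Suppose also that $\iint_{x>r}f_0=O(r^{-1/\alpha})$ as $r\to\infty$. Then there is $f_\infty\ge0$ such that*
$$\|F(t)-f_\infty\|_1\to0\quad(t\to\infty),\qquad\iint vf_\infty=M.$$

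*(b) Suppose instead that $K(v,w)\ge c(v+w)^\gamma$ for $\frac12\le v/w\le2$, with $c>0$, as for the sum kernel. Then, for all $L>0$ and $t\ge2$,*
$$\iint_{v\le L}vf(t)\le C\Big(\frac{ML^\theta}{\log t}\Big)^{1/2}+\eta(t),$$
*where $C$ and $\eta$ do not depend on $L$, and $\eta(t)\to0$.*

Thus, in this model, a rain cloud of finite mass has no runaway growth, even in infinite time. For the sum kernel, typical sizes grow at least like $(\log t)^{1/\theta}$, the scale predicted formally in [5]. We do not prove the matching upper bound. We also leave open the case $\gamma=1+\alpha$ with large mass.

### 1.3 The method

Under (K), the value of $f$ at size $v$ can increase only through collisions in which one partner has size at most $v/2$. Such partners fall much more slowly than $u(v)$. Moreover, the mass of slower particles lying ahead of a characteristic can only decrease. We build this mass into the weight of an $L^\infty$ norm. Its decrease gains a factor $v^\alpha$, while coagulation costs a factor $v^{\gamma-1}$. The same weight gives $L^1$ stability.

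Several ingredients have earlier sources. Solution-dependent weights of this kind are in the spirit of the interaction potentials of Glimm [7] and Bony [2]. The use of the monotonicity in (K) for unweighted bounds is classical; see [9]. In Section 6, the shape of the majorant is suggested by [5], and we use the half-relaxed limits of Barles and Perthame [1].

## 2. Flux estimates

Let $f$ be a solution. Solving (1) along a characteristic gives
$$F(t)=f_0\,e^{-\int_0^ta}+\int_0^te^{-\int_s^ta}\,Q^+(s)\,ds.\tag{5}$$
Since $\int Q^+dv=\frac12\int af\,dv$, the function $Q(f)$ is integrable in $(t,x,v)$.

Let $\omega=v\chi(t,x,v)$ be bounded and uniformly Lipschitz along characteristics. The product rule and Fubini's theorem give
$$\frac d{dt}\iint\omega f=\iint fD\omega+\iint\omega Q,\tag{6}$$
$$\int\omega Q\,dv=\iint vK(v,w)\,[\chi(v+w)-\chi(v)]\,f(v)f(w)\,dv\,dw.\tag{7}$$
The right side of (7) is nonpositive when $\omega/v$ is nonincreasing in $v$. Hence the number, the mass in $\{v\le L\}$, and the total mass are nonincreasing in time.

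**Lemma 5.** *Let $\varphi(w)\ge0$ be bounded, with bounded support and with $\varphi(w)/w$ nonincreasing. Let $X(t)=z+ct$ and $I_\pm(t)=\iint_{\pm(x-X(t))>0}\varphi f$. Then $I_\pm$ are absolutely continuous and*
$$I_\pm'(t)\le\pm\int\varphi(w)\,(u(w)-c)\,f(t,X(t),w)\,dw.\tag{8}$$

*Proof.* In the integrated form of (6), take $\omega=\varphi\,\eta_n(\pm(x-X(t)))$, where the $\eta_n$ are smooth monotone approximations of the Heaviside function. Since $f$ is bounded and continuous and $Q$ is integrable, we can let $n\to\infty$. The limiting collision term is nonpositive by (7). ∎

We record three consequences. Fix $(t,x,v)$, and put $X(s)=x+(s-t)u(v)$ and $N(t,x)=\int_x^\infty\!\int f(t,y,w)\,dw\,dy$. For a global solution,
$$\int_t^\infty\!\!\int_0^v(u(v)-u(w))\,f(s,X(s),w)\,dw\,ds\le N(t,x),\tag{9}$$
$$\int_t^\infty\!\!\int_0^\infty w\,|u(v)-u(w)|\,f(s,X(s),w)\,dw\,ds\le3M,\tag{10}$$
$$\int_0^\infty\!\!\int_0^\infty w\,u(w)\,f(s,x,w)\,dw\,ds\le M.\tag{11}$$
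For (9), use $I_+$ with $\varphi=\mathbf 1_{w\le v}$. For (10), using $I_+$ with $\varphi=w\mathbf 1_{w\le v}$ bounds the part $w\le v$ by $M$. Using $I_-$ with $\varphi=w\mathbf 1_{w\le L}$ and $L\to\infty$ then bounds the part $w>v$ by $2M$. The last choice with $c=0$ gives (11). It also shows that the mass in a half-line $(-\infty,x)$ is nonincreasing.

## 3. The a priori bound

**Lemma 6 (weighted maximum principle).** *Assume* (K). *Let $\Omega\ge1$ be measurable and bounded on $[0,T]\times\mathbb R\times(0,L]$, and absolutely continuous along characteristics. Suppose that, almost everywhere on each characteristic with $v\le L$,*
$$\frac{D\Omega}{\Omega}+\int_0^{v/2}K(v,w)\Big(\frac{\Omega(v)}{\Omega(v-w)}-1\Big)f(w)\,dw\le0.\tag{12}$$
*Then $\Omega f\le S:=\sup_{x,\,v\le L}(\Omega f)|_{t=0}$ for $t\le T$ and $v\le L$.*

*Proof.* By (K), and dropping the loss due to $w>v/2$,
$$Df(v)\le\int_0^{v/2}K(v,w)\,[f(v-w)-f(v)]\,f(w)\,dw.$$
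Put $g=\Omega f$ and $b(v,w)=K(v,w)f(w)\,\Omega(v)/\Omega(v-w)$. Then (12) gives
$$Dg(v)\le\int_0^{v/2}b(v,w)\,[g(v-w)-g(v)]\,dw.$$
For $v\le L$, the integral $\int_0^{v/2}b\,dw$ is at most a constant $B$. Let $e(t)$ be the supremum of $(g-S)_+$ over $[0,t]\times\mathbb R\times(0,L]$. Then $D(g-S)_+\le Be(t)$, so $e(t)\le B\int_0^te$. Hence $e=0$. ∎

Now let $M>0$ be any upper bound for the initial mass, and define
$$W(t,x,v)=1+\frac1M\int_x^\infty\!\!\int_0^v w\Big(1-\frac wv\Big)f(t,y,w)\,dw\,dy.$$

**Lemma 7 (the weight).** *We have $1\le W\le2$ and $DW\le0$. Moreover,*
$$1\le W(v')/W(v)\le v'/v\quad\text{for }v\le v'.\tag{13}$$
*If* (K) *and* (3) *hold, then for $v\ge R$*
$$\frac{DW}{W}+\int_0^{v/2}K(v,w)\Big[\Big(1-\frac wv\Big)^{-p-1}-1\Big]f(w)\,dw\le0.\tag{14}$$

*Proof.* The bounds $1\le W\le2$ hold because the mass is at most $M$. Inequality (13) follows from $W\ge1$ and
$$0\le(1-w/v')_+-(1-w/v)_+\le v'/v-1.$$

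Apply Lemma 5 to $I_+$, with $\varphi(w)=w(1-w/v)_+$ and $c=u(v)$. The integrand in (8) is nonpositive. Keeping only $w\le v/2$, we get
$$DW\le-\frac{1-2^{-\alpha}}{2M}\,v^\alpha m,\qquad m:=\int_0^{v/2}wf(t,x,w)\,dw.\tag{15}$$
By convexity, $(1-s)^{-p-1}-1\le2^{p+2}s$ for $0\le s\le\frac12$. Also $K(v,w)\le\kappa(3v)^\gamma$ for $v\ge1$ and $w\le v/2$. So the left side of (14) is at most
$$\Big(-\frac{1-2^{-\alpha}}{4M}\,v^\alpha+3^\gamma2^{p+2}\kappa\,v^{\gamma-1}\Big)m.$$
By (3), this is nonpositive for $v\ge R$. ∎

**Proposition 8.** *Under the hypotheses of Theorem 1, every solution satisfies* (2) *and conserves mass.*

*Proof.* Take
$$\Omega=\max\{1,\ \tfrac12(v/R)^pW\}.$$
This weight is nondecreasing in $v$, and $D\Omega\le0$. Where $\Omega(v)=1$, the integral in (12) vanishes, so (12) holds.

Where $\Omega(v)>1$, we have $v>R$ and $D\Omega/\Omega=DW/W$. By (13), $\Omega(v)/\Omega(v-w)\le(1-w/v)^{-p-1}$. So (12) follows from (14).

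Since $\Omega\le\langle v\rangle^p$, Lemma 6 gives $\Omega f\le A$ for every $L$. This implies (2).

By symmetry, (2) and $p>2\gamma+1$,
$$\|Q^+\|_\gamma+\|af\|_\gamma\le C\int\!\!\iint_{w<v}\langle v\rangle^{2\gamma}f(v)f(w)\,dv\,dw\,dx\le CN.\tag{16}$$
As $\gamma\ge1$, we may now take $\omega=v$ in (6) and (7). Mass is therefore conserved. ∎

## 4. Proof of Theorem 1

### 4.1 Stability and uniqueness

Let $f$ and $g$ solve (1) with kernels $K$ and $\tilde K$. Assume that both kernels satisfy (K) with the same $\kappa,\gamma$, and that both data obey the bounds $A,M$. Put
$$d=f-g,\qquad h=\tfrac12(f+g),\qquad\mathcal E=Q_K(g)-Q_{\tilde K}(g).$$
We claim that
$$\|d(t)\|_\gamma\le2e^{Ct}\Big(\|d(0)\|_\gamma+\int_0^t\|\mathcal E\|_\gamma\,ds\Big).\tag{17}$$

The difference satisfies
$$Dd=\int_0^vK(v-w,w)d(w)h(v-w)\,dw-d(v)\!\int\!K(v,w)h(w)\,dw-h(v)\!\int\!K(v,w)d(w)\,dw+\mathcal E.\tag{18}$$
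Let $W$ be the average of the weights associated with $f$ and $g$. It satisfies (13), and it satisfies (15) with $h$ in place of $f$. Hence it satisfies (14) with $h$ in place of $f$.

Set $\omega=\langle v\rangle^\gamma W$, and integrate $D(\omega|d|)$ along characteristics and then over $(z,v)$. The collision terms are integrable as in (16), and $|d|D\omega\le0$. We obtain, in integrated form,
$$\frac d{dt}\iint\omega|d|\le\iint|d|\Big\{D\omega+\int K(v,w)\,[\omega(v+w)-\omega(v)+\omega(w)]\,h(w)\,dw\Big\}+2\|\mathcal E\|_\gamma.$$

For $w\le v/2$, (13) gives
$$\omega(v+w)/\omega(v)\le(1+w/v)^{\gamma+1}\le(1-w/v)^{-p-1}.$$
So, by (14), $D\omega$ absorbs the contribution of $\omega(v+w)-\omega(v)$ from the region $v\ge R$, $w\le v/2$.

Outside that region, $K\omega(v+w)\le C\langle w\rangle^{2\gamma}$. Everywhere, $K\omega(w)\le C\langle v\rangle^\gamma\langle w\rangle^{2\gamma}$. By (2), $\int\langle w\rangle^{2\gamma}h\,dw\le C$. The expression in braces is therefore at most $C\omega$, and Gronwall's lemma gives (17).

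Taking $\tilde K=K$ proves uniqueness and stability.

### 4.2 Existence

The kernels $K_n=\min(K,n)$ satisfy (K). The operator $Q_{K_n}$ is a bounded quadratic map on the space of continuous functions with norm $\sup\langle v\rangle^p|f|+\|f\|_1$. Free transport preserves this norm. The contraction principle thus gives a local solution $f_n$ with datum $f_0$.

To see that $f_n\ge0$, apply the contraction principle to $Df+\lambda f=Q_{K_n}(f)+\lambda f$, with $\lambda$ larger than the supremum of $a$ on the ball used. This iteration preserves nonnegativity. By Proposition 8 and the decrease of the number, the norm stays bounded. So $f_n$ is global and satisfies (2).

Let $m\ge n$ and $d=f_n-f_m$. The kernels $K_n$ and $K_m$ differ only where $\max(v,w)\ge r_n$, with $r_n\to\infty$. As in (16),
$$\|\mathcal E\|_\gamma\le CN\int_{r_n}^\infty\langle v\rangle^{2\gamma-p}\,dv\to0.$$
Similarly, $\mathcal E\to0$ uniformly on $\{v\le L\}$. By (17), $\sup_{t\le T}\|d(t)\|_\gamma\to0$. By (18), $\|Dd\|_0\le C\|d\|_\gamma+\|\mathcal E\|_0$. It follows that
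$$d^*(z,w):=\sup_{t\le T}|d(t,z+tu(w),w)|\quad\text{satisfies}\quad\|d^*\|_0\to0.$$

We now upgrade this to uniform convergence. For $v\le L$, (18) gives
$$D|d|\le C_L\int\langle w\rangle^\gamma|d(t,x,w)|\,dw+|\mathcal E|.$$
Fix $\delta>0$ and $L'>L+\delta$, and integrate along a characteristic of size $v$. By (2), the sizes $|w-v|<\delta$ and $w>L'$ contribute at most $C(\delta+L'^{\,\gamma+1-p})$. For the other sizes, $|u(v)-u(w)|$ is bounded below. The substitution $z'=z+t(u(v)-u(w))$ then bounds their contribution by $C_{\delta,L'}\|d^*\|_0$.

Let $n\to\infty$, and then $\delta\to0$ and $L'\to\infty$. This shows that $f_n$ converges uniformly on $[0,T]\times\mathbb R\times(0,L]$. The limit is continuous and satisfies (2). By dominated convergence it solves (1) on every characteristic. Its number is at most $N$ by Fatou's lemma, so (16) holds. It is therefore a solution, and Proposition 8 applies to it.

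The relation between $\gamma$ and $\alpha$ was used only through (3) and $\gamma\le1+\alpha$. The proof thus also covers $\gamma=1+\alpha$ with $C_*\kappa M\le1$. ∎

## 5. Proof of Theorem 2

Suppose $f$ conserves mass on $[0,T]$. After decreasing $T$, continuity gives a box $[0,T]\times[x_0,x_1]\times I$ on which $f$ has a positive lower bound. Here $0<x_1-x_0\le1$ and $I=[w_0,w_1]$ with $0<w_0<w_1$.

Put $\nu=\gamma-1-\alpha>0$. For a large constant $B$, define
$$\psi(x,v)=(x-x_0)_+\,(x_1-x-Bv^{-\nu})_+,$$
$$\mathcal L\psi=u\,\partial_x\psi+\int_IK(v,w)\,[\psi(v+w)-\psi(v)]\,f(w)\,dw.$$
Then $0\le\psi\le1$, and $\psi$ is nondecreasing in $v$.

Where $\psi>0$, we have $x\in(x_0,x_1)$ and $v>B^{1/\nu}\ge\max(1,2w_1)$. There, for $w\in I$, the kernel is bounded below by a multiple of $v^\gamma$, and $v^{-\nu}-(v+w)^{-\nu}$ by a multiple of $v^{-\nu-1}$. So, with $c'>0$ independent of $B$,
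$$\mathcal L\psi\ge(x-x_0)\,v^\alpha\,(c'B-1)\ge\psi$$
once $B\ge2/c'$. By convexity, $\mathcal L(\psi^n)\ge n\psi^n$ everywhere, for $n\ge2$.

Apply (6) and (7) with $\chi=(1-\psi^n)\mathbf 1_{v\le L}$. The integrand in (7) is nonpositive, so we may keep only $v\le L$ and $w\in I$. This gives
$$\frac d{dt}\iint_{v\le L}v(1-\psi^n)f\le-n\iint_{v\le L}v\psi^nf.$$
Integrate in time, let $L\to\infty$, and use mass conservation. The functions $Y_n(t)=\iint v\psi^nf$ then satisfy $Y_n(t)\ge Y_n(s)+n\int_s^tY_n$ for $s\le t$. Hence $Y_n(T)\ge e^{nT/2}Y_n(T/2)$. Taking $n$-th roots and letting $n\to\infty$, we find
$$\sup\psi\ge e^{T/2}\sup\{\psi(x,v):f(T/2,x,v)>0\}.\tag{19}$$

Let $x_*=(x_0+x_1)/2$. If $v\ge w_1$ and $f(T/2,x_*,v)>0$, then $Q^+(T/2,x_*,v+w_0)>0$. Since $Q^+$ is continuous, (5) gives $f(T/2,x_*,v+w_0)>0$. By induction, $f(T/2,x_*,w_1+jw_0)>0$ for all $j\ge0$.

But $\psi(x_*,v)\to\sup\psi>0$ as $v\to\infty$. This contradicts (19). ∎

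## 6. Proof of Theorem 3

In this section $F$ is built from $f_\varepsilon$, and $a=\int Kf_\varepsilon\,dw$. Put
$$t_\varepsilon(\tau)=e^{\tau/\varepsilon}-1,\qquad\Lambda(s,t;z,v)=\varepsilon\int_s^ta(s',z+s'u(v),v)\,ds'.$$
Constants may depend on fixed bounds $T$ for $\tau$ and $L\ge1$ for $v$, but not on $\varepsilon$.

### 6.1 A change of variables in the gain term

Consider a collision that feeds the characteristic $(z,v)$ at time $s$. The two colliding particles lie on the characteristics $(z_1,v-w)$ and $(z_2,w)$, where
$$z_1=z+s(u(v)-u(v-w)),\qquad z_2=z+s(u(v)-u(w)).$$
The ratio $(z_1-z)/(z_2-z)$ depends only on $w/v$. It increases from $0$ to $1$ as $w/v$ goes from $0$ to $\frac12$. So $(s,w)\mapsto(z_1,z_2)$ is a bijection from $(0,\infty)\times(0,v/2)$ onto $\{z<z_1<z_2\}$. Its Jacobian has absolute value
$$J=(z_1-z)u'(w)+(z_2-z)u'(v-w)\ge(z_2-z)u'(v).$$
Formula (5) becomes
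$$F(t,z,v)=f_0(z,v)e^{-\Lambda(0,t)}+\varepsilon\iint_{\substack{z<z_1<z_2\\ s<t}}\frac{K(v-w,w)}{J}\,F(s,z_1,v-w)\,F(s,z_2,w)\,e^{-\Lambda(s,t)}\,dz_1dz_2.\tag{20}$$
Moreover,
$$\frac{K(v-w,w)}J\le\frac{c_v}{z_2-z},\qquad c_v:=\frac\kappa\alpha\langle v\rangle^\gamma v^{1-\alpha}.\tag{21}$$
Note that $c_v$ is increasing, and $c_v\to0$ as $v\to0$.

### 6.2 A majorant for arbitrary $T$

**Lemma 9.** *For all $T>0$ and $L\ge1$ there is $C$ such that, for small $\varepsilon$, $t\le e^{T/\varepsilon}$ and $v\le L$,*
$$F(t,z,v)\le CE_t(z),\qquad E_t(z):=\langle z\rangle^{-2}+\varepsilon\langle z\rangle^{-1}\mathbf 1_{[-2u(L)t,\,0]}(z).$$

*Proof.* Let $f_0\le A_0\langle x\rangle^{-2}$ for $v\le L$. The weights $\min\{n,\langle(x-tu(v))_+\rangle^2\}$ and $\min\{n,\langle x_-\rangle^2\}$ are nonincreasing in $v$ and along characteristics. They therefore satisfy (12). Lemma 6 with $n\to\infty$ gives
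$$F\le A_0\langle z_+\rangle^{-2},\qquad f_\varepsilon\le A_0\langle x_-\rangle^{-2}.$$
This proves the claim for $z\ge0$. It also proves it for $z\le-2u(L)t$, where $x=z+tu(v)\le z/2$.

It remains to treat $-Z\le z\le0$, where $Z=2u(L)e^{T/\varepsilon}$. For $\ell\le L$ and $r\ge0$, set
$$\phi_\ell(z)=\sup_{t\ge0,\ v\le\ell}F(t,z,v),\qquad P_\ell(r)=\int_{-r}^\infty\phi_\ell\,dz+\sup_{z\ge-r}\langle z\rangle\phi_\ell(z).$$
The bounds above give $P_\ell(r)\le2A_0\langle r\rangle$.

At $z=-r$ we have
$$\iint_{z<z_1<z_2}\frac{\phi_\ell(z_1)\phi_{\ell/2}(z_2)}{z_2-z}\,dz_1dz_2\le\frac{4P_\ell(r)P_{\ell/2}(r)}{\langle r\rangle}.$$
Indeed, the region $z_2-z\ge\langle r\rangle/2$ contributes at most half of the right side, by the integral part of $P$. In the other region $\langle z_i\rangle\ge\langle r\rangle/2$, and the supremum part of $P$ gives the other half. Thus (20) and (21) yield
$$\phi_\ell(-r)\le A_0\langle r\rangle^{-2}+4\varepsilon c_\ell P_\ell(r)P_{\ell/2}(r)\langle r\rangle^{-1},\tag{22}$$
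$$P_\ell(r)\le3A_0+4\varepsilon c_\ell P_{\ell/2}(r)\Big(P_\ell(r)+\int_0^r\frac{P_\ell(\rho)}{1+\rho}\,d\rho\Big).\tag{23}$$

*Small sizes.* For small $\varepsilon$ we have $\varepsilon(1+\log\langle Z\rangle)\le T+1$, so
$$P_\ell(Z)\le3A_0+4(T+1)c_\ell\,P_{\ell/2}(Z)\,P_\ell(Z).$$
Hence $P_\ell(Z)\le6A_0$ whenever $8(T+1)c_\ell P_{\ell/2}(Z)\le1$. For fixed $\varepsilon$ this condition holds for all sufficiently small $\ell$, because $P_{\ell/2}(Z)\le2A_0\langle Z\rangle$.

Choose $\ell_0=2^{-j_0}L$, independent of $\varepsilon$, with $48(T+1)c_{\ell_0}A_0\le1$. Doubling $\ell$ repeatedly gives $P_{\ell_0}(Z)\le6A_0$.

*The remaining sizes.* Suppose $P_{\ell/2}(Z)\le B$, with $B$ independent of $\varepsilon$. If $8\varepsilon c_\ell B\le1$, then (23) and Gronwall's lemma give
$$P_\ell(Z)\le6A_0e^{8c_\ell B(T+1)}.$$
After $j_0$ such steps we obtain $P_L(Z)\le C$. Now (22) completes the proof. ∎

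For $t\le e^{T/\varepsilon}$, the functions $E_t$ are uniformly bounded in $L^1\cap L^\infty$. Also, for fixed $\sigma>0$ and $r=e^{\sigma/\varepsilon}$,
$$\int_{|z|>\varepsilon r}E_r\,dz\le\frac2{\varepsilon r}+\varepsilon\log\frac{2u(L)}\varepsilon\to0.\tag{24}$$

### 6.3 Upper and lower limits

For $0<\delta<v$, let $F^+_{\varepsilon,\delta}(\tau,z,v)$ and $F^-_{\varepsilon,\delta}(\tau,z,v)$ be the maximum and the minimum of $F(t_\varepsilon(\tau'),z,v')$ over
$$\tau'\ge0,\qquad|\tau'-\tau|\le\delta,\qquad|v'-v|\le\delta.$$
Define
$$G^+(\tau,v)=\lim_{\delta\to0}\limsup_{\varepsilon\to0}\int F^+_{\varepsilon,\delta}\,dz,\qquad G^-(\tau,v)=\lim_{\delta\to0}\liminf_{\varepsilon\to0}\int F^-_{\varepsilon,\delta}\,dz.$$
These functions are upper and lower semicontinuous, respectively. By Lemma 9, $0\le G^-\le G^+\le C$ on $[0,T]\times(0,L]$.

By monotonicity in $\delta$, all limit points of $\int F^\pm_{\varepsilon,\delta}\,dz$ as $(\varepsilon,\delta)\to0$ lie in $[G^-,G^+]$. Each of $G^\pm(\tau,v)$ is the limit of $\int F^\pm_{\varepsilon,\delta}\,dz$ along some such sequence. Put
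$$\Lambda^\pm(\sigma,\tau,v)=k(v)\int_\sigma^\tau G^\pm(\vartheta,v)\,d\vartheta.$$
In the next two lemmas, $\varepsilon\to0$ along any sequence, $v_\varepsilon\to v>0$, and $\tau_\varepsilon\to\tau$.

**Lemma 10 (loss).** *Let $0\le\sigma_\varepsilon\le\tau_\varepsilon$, $\sigma_\varepsilon\to\sigma$ and $|z_\varepsilon|\le Ce^{\sigma/\varepsilon}$. Then all limit points of $\Lambda(t_\varepsilon(\sigma_\varepsilon),t_\varepsilon(\tau_\varepsilon);z_\varepsilon,v_\varepsilon)$ lie between $\Lambda^-(\sigma,\tau,v)$ and $\Lambda^+(\sigma,\tau,v)$.*

*Proof.* For $|w-v_\varepsilon|>\sqrt\varepsilon$, the inequality $\gamma\le1+\alpha$ gives
$$K(v_\varepsilon,w)\le C\varepsilon^{-1/2}\langle w\rangle\,|u(w)-u(v_\varepsilon)|.$$
By (9) and (10), these sizes contribute $O(\sqrt\varepsilon)$ to $\Lambda$.

The other sizes contribute $\int_{\sigma_\varepsilon}^{\tau_\varepsilon}b_\varepsilon(\vartheta)\,d\vartheta$. Here, with $s=t_\varepsilon(\vartheta)$ and $\zeta=z_\varepsilon+s(u(v_\varepsilon)-u(w))$,
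$$b_\varepsilon(\vartheta)=(1+s)\int_{|w-v_\varepsilon|\le\sqrt\varepsilon}K(v_\varepsilon,w)F(s,\zeta,w)\,dw=\frac{1+s}s\int\frac{K(v_\varepsilon,w)}{u'(w)}F(s,\zeta,w)\,d\zeta.$$
By Lemma 9, $b_\varepsilon$ is uniformly bounded: use the first form for $s\le1$ and the second for $s\ge1$.

Fix $\vartheta\in(\sigma,\tau)$. For small $\varepsilon$, the range of $\zeta$ contains $\{|\zeta|\le\varepsilon e^{\vartheta/\varepsilon}\}$. By (24), the complement of this set is negligible. On the range of integration, $K(v_\varepsilon,w)/u'(w)\to k(v)$ uniformly. Also, $F(s,\zeta,w)$ lies between $F^\pm_{\varepsilon,\delta}(\vartheta,\zeta,v)$ for some $\delta=\delta_\varepsilon\to0$.

So all limit points of $b_\varepsilon(\vartheta)$ lie between $k(v)G^\pm(\vartheta,v)$. Fatou's lemma, used in both directions, concludes the proof. ∎

**Lemma 11 (gain).** *Let $0<\sigma<\tau$ and $r=e^{\sigma/\varepsilon}$. Then all limit points of $\frac r\varepsilon F(t_\varepsilon(\tau_\varepsilon),-r,v_\varepsilon)$ lie between the two numbers*
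$$S^\pm(\sigma,\tau,v):=\tfrac14k(v/2)\,G^\pm(\sigma,v/2)^2\,e^{-\Lambda^\mp(\sigma,\tau,v)}.$$

*Proof.* Multiply (20), at $z=-r$, by $r/\varepsilon$. The first term is $O(1/(\varepsilon r))$, which tends to zero. Since $z_i>-r$, the integrand of the second term is at most
$$C\,\frac{r}{z_2+r}\,E_r(z_1)E_r(z_2).$$

Where $z_2\le-r/2$, both factors $E_r$ are $O(\varepsilon/r)$, so this region contributes $O(\varepsilon^2)$. Where $z_2>-r/2$, the fraction is at most $2$. By (24), we may therefore restrict the integral to
$$-\varepsilon r\le z_1<z_2\le\varepsilon r.$$

On this triangle, $(z_1-z)/(z_2-z)\to1$ uniformly. Consequently, also uniformly,
$$w\to\frac v2,\qquad\frac sr\to\frac1{u(v)-u(v/2)},\qquad\frac{rK(v_\varepsilon-w,w)}J\to\frac{K(v/2,v/2)}{2u'(v/2)}=\frac{k(v/2)}2.$$
In particular $\varepsilon\log(1+s)\to\sigma$, so the constraint $s<t_\varepsilon(\tau_\varepsilon)$ holds for small $\varepsilon$.

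Apply Lemma 10 at the smallest and the largest value of $s$. It places the exponential factor in (20) between $e^{-\Lambda^+}-o(1)$ and $e^{-\Lambda^-}+o(1)$. The two factors $F$ lie between $F^\pm_{\varepsilon,\delta}(\sigma,z_i,v/2)$ for some $\delta=\delta_\varepsilon\to0$.

Finally, $\iint_{z_1<z_2}g(z_1)g(z_2)=\frac12(\int g)^2$. Apply this to $g=F^\pm_{\varepsilon,\delta}\mathbf 1_{|z|\le\varepsilon r}$. For the lower bound, (24) removes the cutoff, since $F^-_{\varepsilon,\delta}(\sigma,\cdot,v/2)\le CE_r$. ∎

### 6.4 Identification of the limit

Fix $(\tau,v)$ and a sign. Choose a sequence $(\varepsilon,\delta)\to0$ along which $\int F^\pm_{\varepsilon,\delta}\,dz\to G^\pm(\tau,v)$. For each $z$, the extremum defining $F^\pm_{\varepsilon,\delta}$ is attained within distance $\delta$ of $(\tau,v)$. So Lemmas 10 and 11 apply to it. We split the $z$-integral into three parts.

1. On $z\ge-1/\varepsilon$, the integrand is at most $C\langle z\rangle^{-2}$. For fixed $z$, the gain term in (20) is at most $C\varepsilon\|E_t\|_{L^\infty}\|E_t\|_{L^1}\to0$. The first term in (20) is controlled by the continuity of $f_0$ and Lemma 10 with $\sigma=0$.
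2. On $-e^{\tau/\varepsilon}<z<-1/\varepsilon$, substitute $z=-e^{\sigma/\varepsilon}$, so that $|dz|=\varepsilon^{-1}|z|\,d\sigma$. The new integrand is bounded by Lemma 9, and Lemma 11 applies for each $\sigma\in(0,\tau)$.
3. The remaining $z$ contribute $O(\varepsilon+\delta)$, by Lemma 9.

Fatou's lemma gives
$$G^+(\tau,v)\le G_0(v)e^{-\Lambda^-(0,\tau,v)}+\int_0^\tau S^+\,d\sigma,\qquad G^-(\tau,v)\ge G_0(v)e^{-\Lambda^+(0,\tau,v)}+\int_0^\tau S^-\,d\sigma.\tag{25}$$
The functions $k$ and $G^\pm$ are bounded on $[0,T]\times(0,L]$. So on that set $\Delta=G^+-G^-\ge0$ satisfies
$$\Delta(\tau,v)\le C\int_0^\tau[\Delta(\sigma,v)+\Delta(\sigma,v/2)]\,d\sigma.$$
Iterating gives $\Delta\le C'(2CT)^n/n!$ for every $n$. Hence $\Delta=0$.

Thus $G:=G^+=G^-$ is continuous and satisfies (25) with equality, which is the integrated form of (4). The same iteration proves uniqueness for (4).

If $(\tau_\varepsilon,v_\varepsilon)\to(\tau,v)$, then $G_\varepsilon(\tau_\varepsilon,v_\varepsilon)$ lies between the two integrals $\int F^\pm_{\varepsilon,\delta}(\tau,z,v)\,dz$ for some $\delta\to0$. This proves locally uniform convergence.

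### 6.5 Mass conservation and concentration

We use the dyadic fibres of the diagonal equation, as in [10]. For $v\in[1,2)$ and $j\in\mathbb Z$, put
$$v_j=2^jv,\qquad y_j=v_j^2\,G(\tau,v_j),\qquad q_j=k(v_j)v_j^{-2}y_j^2.$$
Equation (4) reads $y_j'=q_{j-1}-q_j$. Since $G$ is bounded near $v=0$, it follows that $(\sum_{j\le n}y_j)'=-q_n$.

We have $\int_1^2\sum_jy_j\,\frac{dv}v=\int_0^\infty vG\,dv$. So $\mu(v)=\sum_jy_j(0)$ is finite for almost every $v$. For such $v$, $y_n\le\mu(v)$, and hence
$$q_n\le Cv_n^{\gamma-1-\alpha}\mu(v)^2\to0\qquad(n\to\infty).$$
Thus $\sum_jy_j$ is constant in $\tau$, and $\int vG\,dv=M$.

Let $\tau_\varepsilon\to\tau$. Both $G_\varepsilon(\tau_\varepsilon)$ and $G(\tau_\varepsilon)$ converge pointwise to $G(\tau)$. All these functions have mass $M$ and are uniformly bounded on $(0,1]$. Scheffé's lemma gives convergence in $L^1(\langle v\rangle dv)$, and hence uniformity for bounded $\tau$.

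Finally, the variables are related by $y-u(v)=e^{-\tau/\varepsilon}(z-u(v))$. For $\tau>0$ and $v\le L$, Lemma 9 and (24) show that the region $|z|>\varepsilon e^{\tau/\varepsilon}$ is negligible. Together with the $L^1$ convergence of $G_\varepsilon$, this gives $H_\varepsilon(\tau)\to G\,\delta(y-v^\alpha)$. ∎

## 7. Proof of Theorem 4

### Part (a)

Taking $\omega=1$ in (6) gives $\int_0^\infty\!\iint af\le2N$. Hence $\int_0^\infty\|Q\|_0\,dt\le3N$, and $F(t)$ converges in $\|\cdot\|_0$ to some $f_\infty$. By Fatou's lemma, $\iint vf_\infty\le M$. It suffices to prove equality, since convergence in $\|\cdot\|_1$ then follows from Scheffé's lemma.

*Step 1: few particles are far ahead.* Let $x\ge t\ge1$, and define $w_*$ by $u(w_*)=x/(2t)$. The number of particles larger than $w_*$ is at most $M/w_*$. For the smaller ones, apply Lemma 5 with $\varphi=\mathbf 1_{w\le w_*}$, along the line from $(0,x/2)$ to $(t,x)$. We obtain
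$$N(t,x)\le\frac M{w_*}+N(0,x/2)\le C(t/x)^{1/\alpha}.$$

*Step 2: a fixed fraction of those particles never collide again.* Let $t\ge1$, $v\ge1$ and $x\ge tv^{\alpha\beta}$. The hypothesis on $K$ gives
$$K(v,w)\le C|u(v)-u(w)|\cdot\begin{cases}v^\beta,&w\le v,\\ v^{\beta-1}w,&w>v.\end{cases}$$
By (9), (10) and Step 1, along the characteristic through $(t,x,v)$,
$$\int_t^\infty a\,ds\le Cv^\beta N(t,x)+Cv^{\beta-1}M\le C_1.$$
Since $Df\ge-af$, it follows that $f(t,x,v)\le e^{C_1}f_\infty(x-tu(v),v)$ for almost every such $(x,v)$. So, for $L\ge1$,
$$\iint_{v>L,\ x\ge tv^{\alpha\beta}}vf(t)\le e^{C_1}\iint_{v>L}vf_\infty.\tag{26}$$

*Step 3: the other large particles carry little mass.* Let $T\ge1$ and $t\in[T,2T]$. A point with $v>L$ that is not covered by (26) has either $x\le-T$ or $|x|\le2Tv^{\alpha\beta}$.

The mass in $\{x\le-T\}$ is at most its initial value, which tends to zero as $T\to\infty$.

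In the second region, $1/u(v)\le\min\{L^{-\alpha},|x/2T|^{-1/\beta}\}$. So (11) gives
$$\frac1T\int_T^{2T}\!\!\iint_{v>L,\ |x|\le2Tv^{\alpha\beta}}vf\,dt\le2M\int_{\mathbb R}\min\{L^{-\alpha},|y|^{-1/\beta}\}\,dy=CML^{-\alpha(1-\beta)}.$$

*Conclusion.* By mass conservation, $\iint_{v>L}vf(t)\to M-\iint_{v\le L}vf_\infty$. Averaging over $[T,2T]$ and letting $T\to\infty$, we get
$$M-\iint_{v\le L}vf_\infty\le e^{C_1}\iint_{v>L}vf_\infty+CML^{-\alpha(1-\beta)}.$$
Letting $L\to\infty$ gives $\iint vf_\infty=M$. ∎

### Part (b)

For $j\ge0$, let $r_j=2^{-j}L$ and $\rho_j(s,x)=\int_{r_j/2}^{r_j}vf\,dv$. Two particles with sizes in $(r_j/2,r_j]$ merge into one larger than $r_j$. So (6) and (7) with $\omega=v\mathbf 1_{v\le r_j}$ give
$$\int_0^\infty\!\!\int\rho_j^2\,dx\,ds\le CMr_j^{1-\gamma}.\tag{27}$$

Fix $t\ge2$ and consider the weight
$$\omega(s,x,v)=v\,\mathbf 1_{v\le L}\min\big\{1,\ t^{-1/2}(|x|/u(v)-s)_+\big\}.$$
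It is nonincreasing along characteristics, and $\omega/v$ is nonincreasing in $v$. Thus $\iint\omega f$ is nonincreasing in $s$. For $s\ge\sqrt t$, the mass in $\{v\le L,\ |x|>2su(v)\}$ is therefore at most
$$\eta(t):=\iint v\min\Big\{1,\frac{|x|}{\sqrt t\,u(v)}\Big\}f_0\,dx\,dv.$$
By dominated convergence, $\eta(t)\to0$.

For $s\in[\sqrt t,t]$, monotonicity of the truncated mass and the Cauchy–Schwarz inequality give
$$\iint_{v\le L}vf(t)\le\iint_{v\le L}vf(s)\le\eta(t)+\sum_{j\ge0}\Big(4s\,r_j^\alpha\int\rho_j(s,x)^2\,dx\Big)^{1/2}.$$
Average this with respect to the probability measure $2\,ds/(s\log t)$ on $[\sqrt t,t]$. By Jensen's inequality and (27), the average of the sum is at most
$$C\sum_{j\ge0}\Big(\frac{Mr_j^\theta}{\log t}\Big)^{1/2}\le C\Big(\frac{ML^\theta}{\log t}\Big)^{1/2}.\qquad∎$$
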